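\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Riccati formula for linearized filtering]{A Short Proof of the
  Riccati Formula for Linearized Filtering of Affine Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

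\begin{abstract}
  Gonon and Teichmann introduced an approximate filter for an affine
  process observed in white noise, and expressed its Fourier
  coefficients through generalized Riccati equations driven by the
  observation. We give a short proof of their theorem. For real
  arguments the formula follows from an $L^2$-bound on short time
  intervals. For complex arguments the only obstruction is a pole of a
  logarithmic derivative, and there is none, because its residue would
  be a nonzero integer $n$ with $\sqrt2\,n$ also an integer. The proof
  needs no change of measure, no comparison theorem and no growth
  estimate for the Riccati vector field. It applies equally to Wishart
  processes.
\end{abstract}

\maketitle
\frenchspacing

\noindent\textbf{Key words and phrases: affine process, filtering,
  Riccati equation, exponential martingale, analytic continuation.}\\
\textbf{MSC 2020 Classification: 60G35, 60G44, 60J25}

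\section{Introduction}

A signal $X$ is hidden from view, and one records only
\[
  Y_t=\int_0^t X_s\dd s+W_t,\quad t\ge0,
\]
with $W$ a Brownian motion independent of $X$. Stochastic filtering asks
for the law of $X_t$ given the record up to time $t$. Up to
normalization, this law arises by weighting the paths of $X$ with an
exponential functional, see \cite[Chapter~5]{BC}. The exponent is linear
in $X$, except for the term $-\frac12\int_0^t|X_s|^2\dd s$.

Gonon and Teichmann \cite{GT} replace this term by an affine one and
call the result the \emph{linearized filtering functional}. Their main
theorem \cite[Theorem~3.1]{GT} concerns an affine signal and has two
parts. The Fourier coefficients of the functional are given by a system
of generalized Riccati equations, and this system is solvable on a time
interval which does not depend on the frequency.

There are two difficulties. First, a certain exponential local
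martingale has to be a true martingale. In \cite{GT} this is deduced
from a theorem of Kallsen and Muhle-Karbe \cite{KMK}, after a
verification that the tilted parameters define a time-inhomogeneous
affine process in the sense of \cite{Fil}. Second, the complex Riccati
solutions must not explode. For this \cite{GT} follows \cite{DFS} and
\cite{KRM}, and combines quasi-monotonicity, a multivariate comparison
theorem and two growth estimates for the vector field. Both parts rely
on the admissibility conditions of \cite{DFS}.

Here each difficulty is settled by one short argument. For the first, we
start a Riccati solution in each of the $2^d$ orthants of $\R^d$. As
long as these solutions stay in their orthants, they bound the square of
the local martingale by a sum of $2^d$ supermartingales. For the second,
we do not estimate the complex solution at all. We construct it from the
expectation that it is meant to compute, by comparing the starting
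points $0$, $e_j$ and $\sqrt2\,e_j$. Of the theory of affine processes
only the form of the semimartingale characteristics is used.

These arguments have antecedents. Analytic continuation of transform
formulas appears in \cite{FM} and \cite{KRM}. The closest earlier work
is that of Spreij and Veerman \cite{SV}, on the time-homogeneous formula
for convex state spaces. They also avoid the admissibility conditions,
treat real arguments first, and use properties of analytic functions to
exclude zeros of the transform, so this overall strategy is theirs.
Their martingale argument goes through the construction of a solution to
a tilted martingale problem. Proving a martingale property on short
intervals and concatenating is familiar from Bene\v{s}' criterion
\cite[Section~3.5.D]{KS}. Our residue argument is a variant of the
classical proof that an analytic, infinitely divisible characteristic
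function has no zeros inside its strip \cite[Section~8.4]{Luk}.

Section~\ref{sec:background} fixes the setting,
Section~\ref{sec:LFF} states the theorem and Section~\ref{sec:proofs}
contains the entire proof. The last two sections are complements.
Section~\ref{sec:CIR} shows that the hypothesis of the theorem is
necessary, and Section~\ref{sec:Wishart} treats Wishart signals.

\subsection{Notation}
Let $d\ge1$ and $0\le m\le d$ be integers and $D=\R_+^m\times\R^{d-m}$.
The standard basis of $\R^d$ is $e_1,\dots,e_d$. For $u,v\in\C^d$ we put
$\ip uv=\sum_ju_jv_j$, and $|u|$ is the Euclidean norm. The letter
$\eta$ always ranges over $\{-1,1\}^d$. The truncation function $\chi$
has coordinates $\chi_j(\xi)=\max(-1,\min(\xi_j,1))$. Results of
\cite{GT} are numbered as in the arXiv version.

\section{Background: Affine processes and standard tools}
\label{sec:background}

\subsection{Affine processes}
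As in \cite{GT}, let $(X,(\P_x)_{x\in D})$ be a conservative,
stochastically continuous affine process on $D$ with RCLL paths. Under
each $\P_x$ it is a semimartingale in its augmented natural filtration
$(\mathcal F_t)$, with characteristics
\[
  \int_0^t\beta(X_s)\dd s,\qquad \int_0^t\alpha(X_s)\dd s,\qquad
  \nu(\d t,\d\xi)=K(X_t,\d\xi)\dd t
\]
relative to $\chi$, see \cite[Theorem~2.12]{DFS} and \cite{KST}. Here
$\alpha$ and $\beta$ are affine functions, and
$K(x,\cdot)=\mu^0+\sum_{j=1}^mx_j\mu^j$ for measures $\mu^j$ that
integrate $1\wedge|\xi|^2$. Throughout we impose the moment condition of
\cite{GT},
\begin{equation}\label{eq:moments}
  \int_{|\xi|>1}|\xi|e^{\ip u\xi}\mu^j(\d\xi)<\infty,
  \qquad u\in\R^d,\quad j=0,\dots,m.
\end{equation}
With $w(u,\xi)=e^{\ip u\xi}-1-\ip u{\chi(\xi)}$, the functions
$F\colon\C^d\to\C$ and $R\colon\C^d\to\C^d$ are determined by
\begin{equation}\label{eq:FR}
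  F(u)+\ip x{R(u)}=\tfrac12\ip u{\alpha(x)u}+\ip{\beta(x)}u
  +\int w(u,\xi)K(x,\d\xi),\quad x\in D.
\end{equation}
For $|u|\le n$ one has $|w(u,\xi)|\le C_n|\xi|^2$ if $|\xi|\le1$, and
$|w(u,\xi)|\le C_n\sum_\eta e^{n\ip\eta\xi}$ otherwise. This majorant is
$\mu^j$-integrable. Hence $F$ and $R$ are entire, and they are real on
$\R^d$.

\subsection{Standard tools}
Besides It\^o's formula and elementary function theory, we use three
textbook facts.
\begin{itemize}
\item[(A)] A nonnegative local martingale is a supermartingale. A local
  martingale whose values at stopping times are bounded in $L^2$ is of
  class (D), hence a martingale \cite[Proposition~I.1.47]{JS}.
\item[(B)] Consider an ODE on a compact time interval whose vector field
  is continuous, and locally Lipschitz in the state. Its solutions are
  unique, and exist on the whole interval unless they blow up. The
  initial values without blow-up form an open set, on which the solution
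  is jointly continuous in time and initial value
  \cite[Theorems~7.6 and~8.3]{Am}.
\item[(C)] (Vitali) A uniformly bounded sequence of holomorphic
  functions on a domain in $\C$ converges locally uniformly if it
  converges pointwise on a set with an accumulation point in the domain
  \cite[Section~5.21]{Tit}.
\end{itemize}

\section{The linearized filtering functional}\label{sec:LFF}

\subsection{Definition and main result}
Let $y,\gamma\colon\R_+\to\R^d$ and $c\colon\R_+\to\R$ be continuous,
with $y_0=0$. The linearized filtering functional is
\[
  \rho_T^x(f,y)=\E_x\left[f(X_T)\exp\left(\ip{y_T}{X_T}
  -\int_0^Ty_s^\top\dd X_s
  -\int_0^T\big(\ip{\gamma_s}{X_s}+c_s\big)\dd s\right)\right].
\]
It is called \emph{well-defined} if the expectation converges
absolutely. The associated Riccati system on $[0,T]$, for $u\in\C^d$, is
\begin{equation}\label{eq:Riccati}
  \begin{aligned}
    -\partial_t\Phi(t,T,u)&=F(\Psi(t,T,u)-y_t)-c_t,&\quad\Phi(T,T,u)&=0,\\
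    -\partial_t\Psi(t,T,u)&=R(\Psi(t,T,u)-y_t)-\gamma_t,
    &\quad\Psi(T,T,u)&=u+y_T.
  \end{aligned}
\end{equation}
Solutions are $C^1$-functions with values in $\C\times\C^d$. The system
is that of \cite{GT}, and the sign of $c$ in $\rho$ is the one that
matches it.

\begin{theorem}\label{thm:main}
  Assume \eqref{eq:moments}.
  \begin{itemize}
  \item[(i)] Let $T\ge0$ and $u\in\C^d$. Suppose that
    \eqref{eq:Riccati}, with $\Re u$ in place of $u$, has a real-valued
    solution on $[0,T]$. Then \eqref{eq:Riccati} has a unique solution
    on $[0,T]$, and for every $x\in D$
    \begin{equation}\label{eq:formula}
      \rho_T^x(e^{\ip u\cdot},y)
      =\exp\big(\Phi(0,T,u)+\ip x{\Psi(0,T,u)}\big),
    \end{equation}
    the left side being well-defined.
  \item[(ii)] There is $T_0>0$ such that the hypothesis of (i), and
    hence its conclusion, holds for all $u\in i\R^d$ and all $T\le T_0$.
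  \end{itemize}
\end{theorem}

\subsection{Discussion}

\begin{remark}\label{rmk:reading}
  Theorem~\ref{thm:main} contains \cite[Theorem~3.1]{GT}. The first
  assertion there assumes a real-valued solution of \eqref{eq:Riccati},
  which forces $u\in\R^d$, and so it is a special case of (i). The
  second assertion is unique solvability for $u\in i\R^d$ and
  $T\le T_0$. Part (ii) gives this, together with \eqref{eq:formula} for
  these $u$ and $T$.
\end{remark}

\begin{remark}
  One might read the first assertion of \cite[Theorem~3.1]{GT} as
  assuming only a complex-valued solution. In that form it is false.
  Section~\ref{sec:CIR} gives a counterexample, and shows that (i)
  covers every case in which the conclusion is true.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of auxiliary results}

\subsubsection{Exponential martingales}
Fix $x\in D$ and work under $\P_x$. For a continuous function
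$g\colon[s,t]\to\R^d$ set
\[
  E^g_{s,r}=\exp\left(\int_s^rg_v^\top\dd X_v
  -\int_s^r\big(F(g_v)+\ip{X_v}{R(g_v)}\big)\dd v\right),
  \quad r\in[s,t].
\]

\begin{lemma}\label{lem:local}
  The process $E^g_{s,\cdot}$ is a local martingale. Moreover, if
  $p,q\colon[s,t]\to\R^d$ are continuous and $k\in C^1([s,t],\R^d)$
  solves $-\dot k=R(k-p)-q$, then for $r\in[s,t]$
  \begin{multline}\label{eq:product}
    \exp\left(\ip{k_r}{X_r}-\int_s^rp_v^\top\dd X_v
      -\int_s^r\ip{q_v}{X_v}\dd v\right)\\
    =\exp\left(\ip{k_s}{X_s}+\int_s^rF(k_v-p_v)\dd v\right)E^{k-p}_{s,r}.
  \end{multline}
\end{lemma}

\begin{proof}
  Let $\mu^X$ be the jump measure of $X$. By the definition of the
  characteristics,
  $X=X_0+\int_0^\cdot\beta(X_v)\dd v+M+(\xi-\chi(\xi))*\mu^X$ for a
  local martingale $M$. It\^o's formula and \eqref{eq:FR} give
  \[
    \frac{\d E^g_{s,r}}{E^g_{s,r-}}
    =g_r^\top\dd M_r+\int w(g_r,\xi)\,(\mu^X-\nu)(\d r,\d\xi).
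  \]
  The last term is a local martingale, because $|w(g,\cdot)|*\nu$ is
  finite and continuous \cite[Proposition~II.1.28]{JS}. This proves the
  first claim. To get \eqref{eq:product}, insert the equation for $k$
  into the product rule
  $\d\ip{k_v}{X_v}=k_v^\top\dd X_v+\ip{\dot k_v}{X_v}\dd v$.
\end{proof}

\begin{proposition}\label{prop:martingale}
  For every continuous $g\colon[0,T]\to\R^d$ one has
  $\E_x[E^g_{0,T}]=1$.
\end{proposition}

\begin{proof}
  Choose $\delta>0$ with $\delta\,|R(k+2g_r)-2R(g_r)|<1$ for all
  $r\in[0,T]$ and $k\in[-2,2]^d$. Let $[s,t]\subset[0,T]$ have length at
  most $\delta$. For each $\eta\in\{-1,1\}^d$ the solution $k^\eta$ of
  \[
    -\dot k=R(k+2g)-2R(g),\qquad k_s=\eta,
  \]
  then exists on $[s,t]$ and stays at distance less than $1$ from
  $\eta$. Its coordinates therefore keep their signs. So at every time
  $r$, at least one of the $2^d$ numbers $\ip{k^\eta_r}{X_r}$ is
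  nonnegative. By \eqref{eq:product} with $p=-2g$ and $q=2R(g)$,
  \[
    (E^g_{s,r})^2\le\sum_\eta e^{\ip{k_r^\eta}{X_r}}(E^g_{s,r})^2
    \le C\sum_\eta e^{\ip\eta{X_s}}E^{k^\eta+2g}_{s,r},\qquad r\in[s,t],
  \]
  where the constant $C$ bounds the deterministic factors
  $\exp\int_s^r(F(k^\eta_v+2g_v)-2F(g_v))\dd v$.

  Each $E^{k^\eta+2g}_{s,\cdot}$ is a positive supermartingale starting
  at $1$. Thus, with $A_n=\{|X_s|\le n\}$,
  \[
    \E_x\big[1_{A_n}(E^g_{s,\tau})^2\big]\le C\,2^de^{n\sqrt d}
  \]
  for all stopping times $\tau$ with values in $[s,t]$. By (A),
  $1_{A_n}E^g_{s,\cdot}$ is a martingale. As $n$ is arbitrary,
  $\E_x[E^g_{s,t}\mid\mathcal F_s]=1$. Finally, $E^g_{0,T}$ is the
  product of finitely many such factors over consecutive intervals, and
  the tower property gives the claim.
\end{proof}

\subsubsection{Continuation of exponents}
Given $T\ge0$ and $\varepsilon>0$, let
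$S=\{z\in\C:|\Re z|<\varepsilon\}$. Let $\Hol$ be the set of continuous
functions on $[0,T]\times S$ that are holomorphic in the second variable.
A prime denotes the derivative in that variable. By Cauchy's formula,
$f\in\Hol$ implies $f'\in\Hol$.

\begin{lemma}\label{lem:continuation}
  Let $\phi,\psi\colon[0,T]\times(-\varepsilon,\varepsilon)\to\R$.
  Suppose that $e^{\phi+\lambda\psi}$ extends to a function
  $f_\lambda\in\Hol$ for each $\lambda\in\{0,1,\sqrt2\}$. Then $\psi$
  extends to a function in $\Hol$.
\end{lemma}

\begin{proof}
  Put $L_\lambda=f_\lambda'/f_\lambda-f_0'/f_0$ and fix $t$. No
  $f_\lambda(t,\cdot)$ vanishes identically, so $L_\lambda(t,\cdot)$ is
  meromorphic on $S$, and its poles are simple with integer residues.
  For real $z$ we have $\lambda\psi=\log(f_\lambda/f_0)$, and hence
  $L_{\sqrt2}=\sqrt2\,L_1$. By the identity theorem this relation holds
  on $S$. A pole of $L_1(t,\cdot)$ would thus have a residue $n\neq0$
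  such that $n$ and $\sqrt2\,n$ are both integers. So there is no pole,
  and $L_1(t,\cdot)$ is holomorphic on $S$.

  Given $(t_0,z_0)$, take a closed disc $U\subset S$ centered at $z_0$
  such that $(f_0f_1)(t_0,\cdot)$ has no zero on $\partial U$. As
  $t\to t_0$, the functions $L_1(t,\cdot)$ converge to $L_1(t_0,\cdot)$
  uniformly on $\partial U$, hence on $U$ by the maximum principle.
  Therefore $L_1\in\Hol$, and the required extension is
  \[
    (t,z)\mapsto\log\frac{f_1(t,0)}{f_0(t,0)}
    +\int_0^zL_1(t,\zeta)\dd\zeta.\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Uniqueness follows from (B), since $R$ is locally Lipschitz and $\Phi$
  is obtained from $\Psi$ by integration. For $t\in[0,T]$ let
  $h(t,x,u)=\E_x[e^{\ip u{X_{T-t}}}Z_t]$, where
  \[
    Z_t=\exp\left(\ip{y_T}{X_{T-t}}-\int_0^{T-t}y_{t+s}^\top\dd X_s
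    -\int_0^{T-t}\big(\ip{\gamma_{t+s}}{X_s}+c_{t+s}\big)\dd s\right).
  \]
  Thus $h(0,x,u)$ is the left side of \eqref{eq:formula}.

  \textbf{Step 1: Real arguments.} Suppose that $u\in\R^d$ and that
  \eqref{eq:Riccati} has a real solution on $[t,T]$. Apply
  \eqref{eq:product} on $[0,T-t]$ with $k=\Psi(t+\cdot,T,u)$,
  $p=y_{t+\cdot}$ and $q=\gamma_{t+\cdot}$. This gives, $\P_x$-a.s.,
  \[
    e^{\ip u{X_{T-t}}}Z_t
    =\exp\big(\Phi(t,T,u)+\ip x{\Psi(t,T,u)}\big)\,E^{k-p}_{0,T-t}.
  \]
  By Proposition~\ref{prop:martingale},
  \begin{equation}\label{eq:real}
    h(t,x,u)=\exp\big(\Phi(t,T,u)+\ip x{\Psi(t,T,u)}\big),\quad x\in D.
  \end{equation}

  \textbf{Step 2: Complex arguments.} Let $u$ be as in (i) and put
  $u(z)=\Re u+z\,\Im u$, so that $u(i)=u$. By (B) there is
  $\varepsilon>0$ such that for $z\in[-\varepsilon,\varepsilon]$ the
  system \eqref{eq:Riccati} with argument $u(z)$ has a real solution
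  $(\phi(t,z),\psi(t,z))$ on $[0,T]$, jointly continuous in $(t,z)$.
  Write $h_x(t,z)=h(t,x,u(z))$. By \eqref{eq:real},
  \begin{equation}\label{eq:segment}
    h_x(t,z)=\exp\big(\phi(t,z)+\ip x{\psi(t,z)}\big),
    \qquad z\in[-\varepsilon,\varepsilon].
  \end{equation}

  For $z\in S$, the modulus of the integrand defining $h_x(t,z)$ is at
  most the sum of its values at $z=\pm\varepsilon$. Hence $h_x$ is
  well-defined and bounded on $[0,T]\times S$, and holomorphic in $z$.
  If $t_n\to t$, then $h_x(t_n,\cdot)\to h_x(t,\cdot)$ on
  $(-\varepsilon,\varepsilon)$ by \eqref{eq:segment}, and so locally
  uniformly on $S$ by (C). Thus $h_x\in\Hol$ for every $x\in D$.

  The points $0$, $e_j$ and $\sqrt2\,e_j$ lie in $D$. So
  Lemma~\ref{lem:continuation}, with $f_\lambda=h_{\lambda e_j}$,
  extends each coordinate $\psi_j$ to a function in $\Hol$. Now consider
  the identities
  \begin{align*}
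    \psi(t,z)&=u(z)+y_T
      +\int_t^T\big(R(\psi(s,z)-y_s)-\gamma_s\big)\dd s,\\
    h_x(0,z)&=\exp\left(\int_0^T\big(F(\psi(s,z)-y_s)-c_s\big)\dd s
      +\ip x{\psi(0,z)}\right).
  \end{align*}
  They hold for real $z\in S$, and all four sides are holomorphic on $S$
  because $F$ and $R$ are entire. Hence they hold at $z=i$. The first
  then says that $\Psi(\cdot,T,u)=\psi(\cdot,i)$ solves the second line
  of \eqref{eq:Riccati}. Define $\Phi$ by integrating the first line of
  \eqref{eq:Riccati}. The second identity becomes \eqref{eq:formula},
  and (i) is proved.

  \textbf{Step 3: Choice of $T_0$.} For $u\in i\R^d$ the hypothesis of
  (i) concerns only the argument $0$. Let $C$ be the maximum of
  $|R(k-y_t)-\gamma_t|$ over $t\in[0,1]$ and $k\in\R^d$ with
  $|k|\le1+\max_{[0,1]}|y|$, and set $T_0=1/(1+C)$. For $T\le T_0$, the
  real solution started at $y_T$ at time $T$ and run backwards has speed
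  at most $C$ while it is in the unit ball around $y_T$. Since $CT<1$,
  it stays in that ball and exists on $[0,T]$. This proves (ii).
\end{proof}

\section{Illustration: Sharpness of the hypothesis}\label{sec:CIR}

\subsection{A Cox-Ingersoll-Ross signal}
Let $D=\R_+$ and $\d X_t=\sqrt{2X_t}\dd B_t$ for a Brownian motion $B$,
so that $F=0$ and $R(u)=u^2$. Take $y=0$, $c=0$ and $\gamma=-1$. Then
\eqref{eq:Riccati} reads $\Phi=0$ and $-\partial_t\Psi=\Psi^2+1$. For
$u=0$ the solution is $\tan(T-t)$, and Theorem~\ref{thm:main} yields
\[
  \E_x\left[\exp\int_0^TX_s\dd s\right]=e^{x\tan T},\qquad T<\pi/2.
\]
The left side increases in $T$, so it is infinite if $x>0$ and
$T\ge\pi/2$. In that case $\rho^x_T(e^{i\,\cdot},0)$ is not
well-defined. Yet for $u=i$ the constant $\Psi=i$ solves the system on
every interval $[0,T]$. A complex solution alone therefore does not
suffice.

\subsection{The converse statement}

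\begin{proposition}
  Assume \eqref{eq:moments}. If $\rho^x_T(e^{\ip u\cdot},y)$ is
  well-defined for all $x\in D$, then the hypothesis of
  Theorem~\ref{thm:main}(i) holds.
\end{proposition}

\begin{proof}
  We may take $u$ real. Suppose that $\Psi(t)=\Psi(t,T,u)$ blows up as
  $t\downarrow t_*\ge0$. For $t\in(t_*,T]$, \eqref{eq:real} shows that
  $\ell_t(x)=\log h(t,x,u)$ is affine in $x$ with gradient $\Psi(t)$.
  Below, $C$ denotes constants independent of $t$ and $x$.

  By \eqref{eq:moments} we can write
  $X=X_0+\int_0^\cdot(a+AX_s)\dd s+N$, where $a\in\R^d$,
  $A\in\R^{d\times d}$ and $N$ is a locally square-integrable martingale
  with $\d\langle N^j\rangle_s\le C(1+|X_s|)\dd s$. Stopping and
  Gronwall's inequality give $\sup_{s\le T}\E_x|X_s|^2<\infty$, so $N$
  is a square-integrable martingale on $[0,T]$. Consequently the mean
  $\bar X_t(x)=\E_x[X_t]\in D$ equals $e^{tA}x+\bar X_t(0)$, and
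  \[
    \Big|\E_x\int_0^tp_s^\top\dd X_s\Big|\le C(1+|x|)\max_{[0,t]}|p|
  \]
  for every continuous $p$ and every $t\le T$.

  Jensen's inequality in the definition of $h$ now gives
  $\ell_t(x)\ge-C(1+|x|)$ on $D$. The stochastic integrals are limits in
  probability of Riemann sums, so the Markov property at time $t$
  applies to them and yields
  \[
    h(0,x,u)=\E_x\left[\exp\left(\ell_t(X_t)-\int_0^ty_s^\top\dd X_s
    -\int_0^t\big(\ip{\gamma_s}{X_s}+c_s\big)\dd s\right)\right].
  \]
  By Jensen's inequality again,
  $\ell_t(\bar X_t(x))\le\log h(0,x,u)+C(1+|x|)$. Hence
  $\ell_t(\bar X_t(x))$ is bounded on $(t_*,T]$ for each $x\in D$.
  Subtracting its values at $x=e_j$ and $x=0$ shows that
  $\ip{e^{tA}e_j}{\Psi(t)}$ is bounded for every $j$. So $\Psi$ is
  bounded, a contradiction.
\end{proof}

\section{Illustration: Wishart signals}\label{sec:Wishart}

In \cite[Section~6]{GT} the linearized filter is tested numerically on
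Wishart processes, and the theory for that case is left open. Let $S_n$
be the space of real symmetric $n\times n$ matrices and $S_n^+$ the cone
of positive semidefinite ones. Let $H,\Sigma\in\R^{n\times n}$ and
$b-(n-1)\Sigma^\top\Sigma\in S_n^+$. With $B$ an $n\times n$ Brownian
matrix, the equation
\[
  \d X_t=(b+HX_t+X_tH^\top)\dd t+\sqrt{X_t}\dd B_t\,\Sigma
  +\Sigma^\top\dd B_t^\top\sqrt{X_t}
\]
has an $S_n^+$-valued weak solution from every starting point in $S_n^+$
\cite{CFMT}. For the pairing $\ip ux=\tr(ux)$, relation \eqref{eq:FR}
holds with $K=0$ and
\[
  F(u)=\tr(bu),\qquad R(u)=2u\Sigma^\top\Sigma u+H^\top u+uH.
\]

Section~\ref{sec:proofs} used the shape of $D$ only through the fact
that $0$, $e_j$ and $\sqrt2\,e_j$ belong to $D$. Choose a basis of $S_n$
consisting of positive semidefinite matrices. Express $X$ in this basis,
and $u$, $y$, $\gamma$ and $\Psi$ in the dual basis. The proof then
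applies word for word. Hence Theorem~\ref{thm:main} holds for Wishart
signals, with $S_n^+$, $S_n$ and $S_n+iS_n$ in place of $D$, $\R^d$
and $\C^d$.

\end{document}
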